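\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,enumerate}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{height}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\bX}{\mathbf{X}}
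\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The Canonical Element Theorem and localization]{A short proof of the reduction of the Canonical Element Theorem to a localization problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D22, 13D45, 13F15}

\begin{abstract}
Tavanfar reduced the Canonical Element Theorem, by a characteristic free argument, to its stability under localization over excellent factorial domains, and also to a statement about a stronger variant of it. We give a short proof of both reductions. To any local ring we attach a graded factorial domain defined by linear forms. At the homogeneous maximal ideal its canonical element is non-zero for reasons of degree, and its localization at one other prime controls the canonical element of the given ring. No linkage, Rees algebras or induction on dimension are needed.
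\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a Noetherian local ring $(R,\fm,k)$ of dimension $n$ and a resolution $F_\bullet$ of $k$ by finite free modules. This paper concerns the following two statements of Hochster. Neither depends on the choice of $F_\bullet$.

\smallskip
\textbf{CE Property:} If $\mathbf{x}$ is a system of parameters and $\phi_\bullet:K_\bullet(\mathbf{x};R)\to F_\bullet$ is a chain map from the Koszul complex which induces the surjection $R/(\mathbf{x})\to k$, then $\phi_n\ne0$.

\smallskip
\textbf{Canonical Element Theorem (CET):} Put $\Omega:=\operatorname{coker}(F_{n+1}\to F_n)$, and let $\epsilon\in\Ext^n_R(k,\Omega)$ be the class of $F_n\to\Omega$. The image $\eta_R$ of $\epsilon$ in $H^n_\fm(\Omega)$ is not zero.

\smallskip
For each $R$ these statements are equivalent, by an argument that ignores the characteristic \cite[Theorem (3.15)]{Ho83}. Taken over all local rings, they are equivalent to the Direct Summand Theorem and to the Improved New Intersection Theorem \cite{Ho83,Du}. They were proved by Hochster for rings containing a field \cite{Ho73a,Ho83}, by Heitmann in dimension three \cite{He}, and by Andr\'e in general \cite{An}; see also Bhatt \cite{Bh}. Each of these proofs depends on the characteristic.

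Tavanfar \cite[Theorem 5.1]{Ta22} showed that a characteristic free proof would follow from a characteristic free proof of either of two implications. Both concern an excellent factorial local domain $T$ that is a quotient of a regular local ring. One says that the CE Property of $T$ passes to the localizations of $T$. The other says that it implies the \emph{Strong Canonical Element Property} of $T$ (Definition \ref{DefStrong}).

His proof, the only one we know of, is an induction on dimension in ten steps. It builds on the deformation of quasi-Gorenstein rings to factorial domains in \cite{Ta16}, which extends work of Ulrich \cite{Ul}. The generic linkage of Huneke and Ulrich \cite{HU} provides a prime almost complete intersection ideal whose extended Rees algebra is factorial. The CE Property is then lifted to this algebra from a ring of smaller dimension, one regular element at a time. Each lifting requires control of the attached primes of a local cohomology module.

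We prove the same theorem (Theorem \ref{ThmMain}) with a different factorial domain, for which no lifting is needed. It is constructed in Section \ref{SecConstruction}, and Section \ref{SecVariant} treats the strong variant. We use the equivalence of the two statements above and standard commutative algebra. We use no result of \cite{Ta22}, \cite{Ta16}, \cite{Ul} or \cite{HU}, and no known case of the homological conjectures.

The proof runs as follows.
\begin{enumerate}[(i)]
\item We replace $R$ by a quasi-Gorenstein ring $B/\fb$, where $B$ is a factorial complete intersection and $\fb$ has height two.
\item A generator of $\Ext^1_B(\fb,B)$ gives an extension $0\to B\to E\to\fb\to0$. The zero scheme of the generic element $\sum_i Z_ie_i$ of $E$ has a coordinate ring $Q$ with a graded resolution
$$0\to B[\bZ](-2)\to E[\bZ](-1)\to B[\bZ]\to Q\to0 .$$
A depth count and Nagata's criterion show that $Q$ is factorial.
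\item In the highest degree in which $Q$ has local cohomology, only the Cohen--Macaulay term $B[\bZ](-2)$ contributes. This forces the CE Property at the homogeneous maximal ideal of $Q$.
\item At the generic point of the $Z_0$-axis, $Q$ is a deformation of $(B/\fb)(Z_0)$. So the CE Property at that point implies the CE Property of $R$.
\end{enumerate}

The plan of passing to a quasi-Gorenstein ring and then localizing a graded factorial domain is Tavanfar's. So is the mapping cone argument of Proposition \ref{PropStrong}, which shortens Step 7 of his proof. The use of a trivial extension in (i) is classical (see \cite{Ao}), and the generic linear combinations that define $B$ come from \cite{Ho73b,HU}. The module $E$ is Serre's construction \cite{Se,Ha}. The ring $Q$ is a symmetric algebra, and the study of factoriality for such rings goes back to Samuel \cite{Sa}. Degree arguments akin to Lemma \ref{LemDegree} occur in the theory of Buchsbaum rings \cite{Sc}; see also \cite{MSW}. Our contribution is the use of $Q$ for this problem, together with observation (iii).

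\section{Preliminaries}

All rings are commutative and Noetherian. For a graded module or complex $M$, we write $M_{[a]}$ for its part of degree $a$ and put $M_{\ge a}:=\bigoplus_{t\ge a}M_{[t]}$. For a local ring $(S,\fm_S)$ and indeterminates $\bX$, we put $S(\bX):=S[\bX]_{\fm_SS[\bX]}$. The residue field at a prime $\fp$ is $\kappa(\fp)$. A local homomorphism is \emph{parameter preserving} if it sends systems of parameters to systems of parameters.

\subsection{Preliminaries on quasi-Gorenstein rings and factorial domains}

A complete local ring $G$ is \emph{quasi-Gorenstein} if its canonical module $\omega_G$ is isomorphic to $G$. If $G=A/\fa$ with $A$ regular local and $g=\height\fa$, this means that $\Ext^g_A(G,A)\cong G$.

\begin{lem}\label{LemCover}
Let $R$ be a complete normal local domain with canonical module $\omega$. The trivial extension $G:=R\ltimes\omega$ is quasi-Gorenstein and satisfies $(S_2)$. Its localizations at primes of height $\le1$ are complete intersections.
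\end{lem}

\begin{proof}
The module $\omega$ is torsion-free of rank one and satisfies $(S_2)$ \cite[\S1]{Ao}. The rings $G$ and $R$ have the same spectrum and $G=R\oplus\omega$ as an $R$-module, so $G$ satisfies $(S_2)$. If $\height\fq\le1$, then $R_\fq$ is regular and $\omega_\fq\cong R_\fq$, so $G_\fq\cong R_\fq[W]/(W^2)$.

Since $R$ is normal, $\Hom_R(\omega,\omega)=R$. Hence the $G$-linear map
$$G\to\Hom_R(G,\omega)\cong\omega_G,\qquad (r,w)\mapsto\big((r',w')\mapsto rw'+r'w\big)$$
is bijective.
\end{proof}

Nagata's criterion \cite[Theorem 20.2]{Ma} says that a Noetherian domain is factorial if it becomes factorial after some prime elements are inverted. We shall apply it twice, in the following form.

\begin{lem}\label{LemUFD}
Let $A$ be a factorial domain, $\fa=(a_1,\dots,a_u)$ an ideal of $A$, and $Q$ a non-zero $A$-algebra. Suppose that
\begin{enumerate}[(i)]
\item $\depth Q_\fQ\ge2$ for every prime $\fQ\supseteq\fa Q$;
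\item each $A$-algebra $Q_{a_j}$ is a localization of a polynomial ring over $A$.
\end{enumerate}
Then $Q$ is a factorial domain.
\end{lem}

\begin{proof}
By (i), no associated prime of $Q$ contains $\fa$. So $Q$ embeds in $\prod_jQ_{a_j}$, and $Q$ is torsion-free over $A$ by (ii).

Let $\pi$ be either $0$ or a prime element of $A$, and put $\overline Q:=Q/\pi Q$. As $\pi$ is zero or a non-zerodivisor on $Q$, condition (i) shows that no associated prime of $\overline Q$ contains $\fa$. Thus $\overline Q$ embeds in $\prod_j\overline Q_{a_j}$. By (ii), each factor is zero or a domain containing $A/\pi A$. In particular, $\overline Q$ is torsion-free over $A/\pi A$. If $\overline Q\neq0$, choose $j$ with $\overline Q_{a_j}\ne0$. Then $a_j\notin\pi A$, so $\overline Q$ embeds in the domain $\overline Q_{a_j}$.

Therefore $Q$ is a domain, and each prime element of $A$ is a prime element or a unit in $Q$. For $a_j\ne0$, the factorial domain $Q_{a_j}$ is thus obtained from $Q$ by inverting prime elements, and Nagata's criterion applies.
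\end{proof}

\subsection{Preliminaries on canonical elements}

The first two lemmas are known (see \cite{Ho83}, \cite{IMSW} and \cite[\S2.3]{Ta22}); we include their short proofs. We write $D(S)$ for the derived category of $S$.

\begin{lem}\label{LemCriterion}
A local ring $(S,\fm,k)$ of dimension $d$ has the CE Property if and only if there are an $S$-module $N$ and a morphism $\alpha:k\to N[d]$ in $D(S)$ such that $H^0_\fm(\alpha):k\to H^d_\fm(N)$ is non-zero. In that case one can take $N=\Omega$ and $\alpha=\epsilon$.
\end{lem}

\begin{proof}
We have $\Ext^d_S(k,N)=\Hom_{D(S)}(k,N[d])$, and the natural map from this module to $H^d_\fm(N)$ is $\alpha\mapsto H^0_\fm(\alpha)(1)$. It sends $\epsilon$ to $\eta_S$. An arbitrary $\alpha$ is represented by a cocycle $F_d\to N$, which factors through some $f:\Omega\to N$, and then the image of $\alpha$ is $H^d_\fm(f)(\eta_S)$. So the stated condition is equivalent to $\eta_S\ne0$.
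\end{proof}

\begin{lem}\label{LemTransfer}
Let $(S,\fm,k)$ be a local ring.
\begin{enumerate}[(i)]
\item If $S\to S'$ is parameter preserving and $S'$ has the CE Property, then $S$ has it.
\item If $S$ has the CE Property and $\mathbf z\subseteq\fm$ is a regular sequence, then $S/(\mathbf z)$ has it.
\end{enumerate}
\end{lem}

\begin{proof}
Put $d:=\dim S$.

(i) Suppose that $\phi_\bullet:K_\bullet(\mathbf x;S)\to F_\bullet$ violates the CE Property. Tensor it with $S'$. Then compose with a chain map from $F_\bullet\otimes_SS'$ to a free resolution of the residue field $k'$ of $S'$ that lifts $S'/\fm S'\to k'$. The composite vanishes in degree $d$, so it violates the CE Property of $S'$.

(ii) It is enough to treat one element $z$. Put $\overline S:=S/zS$. Since $d\ge1$, the module $\Omega$ embeds in a free module, so $z$ is regular on $\Omega$ and $\RHom_S(\overline S,\Omega)\cong(\Omega/z\Omega)[-1]$ in $D(\overline S)$. The functor $\RHom_S(\overline S,-)$ is right adjoint to restriction of scalars. Hence $\epsilon$ factors as
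$$k\xrightarrow{\ \alpha\ }(\Omega/z\Omega)[d-1]\longrightarrow\Omega[d],$$
where $\alpha$ is a morphism in $D(\overline S)$. From $H^0_\fm(\epsilon)\ne0$ we get $H^0_\fm(\alpha)\ne0$. Now apply Lemma \ref{LemCriterion} to $\overline S$.
\end{proof}

The next lemma is our only source of the CE Property.

\begin{lem}\label{LemDegree}
Let $Q$ be a non-negatively graded ring with $Q_{[0]}$ local. Let $\fM$ be its homogeneous maximal ideal and $d:=\dim Q_\fM$. Suppose that, for some integer $a$,
$$H^d_\fM(Q)_{\ge a}\ne0\qquad\text{and}\qquad H^i_\fM(Q)_{\ge a}=0\ \text{ for all } i\ne d.$$
Then $Q_\fM$ has the CE Property.
\end{lem}

\begin{proof}
Let $C$ be the \v Cech complex of $Q$ on homogeneous generators of $\fM$, so that $H^i(C)=H^i_\fM(Q)$. Since $Q$ has no elements of negative degree, $C_{\ge a}$ is a subcomplex of $Q$-modules. Its only cohomology is $H:=H^d_\fM(Q)_{\ge a}$, so $H\cong C_{\ge a}[d]$ in $D(Q)$. The module $H$ is non-zero and $\fM$-power torsion, so it contains a copy of $k:=Q/\fM$. Let $\alpha$ be the composite
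$$k\hookrightarrow H\cong C_{\ge a}[d]\longrightarrow C[d]\longrightarrow Q[d].$$
The last arrow induces an isomorphism on local cohomology. All the earlier terms have $\fM$-power torsion cohomology, so on them $H^0_\fM$ agrees with $H^0$. Hence $H^0_\fM(\alpha)$ is, up to isomorphism, the inclusion $k\subseteq H\subseteq H^d_\fM(Q)$. Localize at $\fM$ and apply Lemma \ref{LemCriterion}.
\end{proof}

\section{Generic sections of Serre modules of quasi-Gorenstein ideals}\label{SecConstruction}

The goal of this section is Proposition \ref{PropStructure}, which lists the properties of the ring $Q$. We first move to codimension two.

\begin{lem}\label{LemCodimTwo}
Let $G$ be as in Lemma \ref{LemCover}. For a suitable finite set $\bX$ of indeterminates we have $G(\bX)\cong B/\fb$, where
\begin{enumerate}[(i)]
\item $B$ is a Cohen--Macaulay factorial local domain, essentially of finite type over a complete regular local ring, and $\height\fb=2$;
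\item $B/\fb$ satisfies $(S_2)$, and $\Ext^1_B(\fb,B)\cong B/\fb$;
\item $\fb_\fp$ is generated by two elements for each prime $\fp\supseteq\fb$ with $\height(\fp/\fb)\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $G=A/\fa$ with $A$ a complete regular local ring and $\fa=(a_1,\dots,a_u)$. After adjoining power series variables to $A$, we may assume that $g:=\height\fa\ge2$. Let $\bX=(X_{ij})$ be a $(g-2)\times u$ matrix of indeterminates, and put
$$c_i:=\sum_{j=1}^uX_{ij}a_j,\qquad B:=A(\bX)/(c_1,\dots,c_{g-2}),\qquad\fb:=\fa B.$$
Then $B/\fb=G(\bX)$.

(i) In $A_{a_j}[\bX]$, the $c_i$ can replace the $j$-th column of $\bX$ as variables. So $B_{a_j}$ is a localization of a polynomial ring over $A$. Moreover, a prime of $A(\bX)$ that contains all the $c_i$ but not $a_j$ has height at least $g-2$, while a prime containing $\fa$ has height at least $g$. Hence the $c_i$ form a regular sequence in the regular local ring $A(\bX)$. Thus $B$ is Cohen--Macaulay of dimension $\dim G+2$, and $\height\fb=2$. By Lemma \ref{LemUFD}, $B$ is a factorial domain.

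(ii) The condition $(S_2)$ passes to polynomial rings and localizations. Change of rings along the regular sequence $c_1,\dots,c_{g-2}$ \cite[\S18, Lemma 2]{Ma} and flat base change give
$$\Ext^1_B(\fb,B)\cong\Ext^2_B(B/\fb,B)\cong\Ext^g_{A(\bX)}\big(G(\bX),A(\bX)\big)\cong\omega_G\otimes_AA(\bX)\cong B/\fb.$$

(iii) Let $\fp'$ and $\fq$ be the preimages of $\fp$ in $A[\bX]$ and $A$. Since $G\to G[\bX]$ is flat,
$$\height(\fq/\fa)+\height\big(\fp'\kappa(\fq)[\bX]\big)=\height(\fp/\fb)\le1.$$
So $A_\fq/\fa_\fq$ is a complete intersection, and $\fa_\fq$ is generated by $g$ of the $a_j$ \cite[Theorem 21.2]{Ma}, say by $a_1,\dots,a_g$. If $g=2$ we are done, so let $g>2$. For $l>g$ write $a_l=\sum_{j\le g}r_{lj}a_j$ with $r_{lj}\in A_\fq$. Then
$$c_i=\sum_{j\le g}Y_{ij}a_j,\qquad\text{where } Y_{ij}:=X_{ij}+\sum_{l>g}r_{lj}X_{il}.$$
The $Y_{ij}$ are part of a system of variables of $\kappa(\fq)[\bX]$. So the maximal minors of the $(g-2)\times g$ matrix $(Y_{ij})$ are pairwise non-associate irreducible elements of that ring, and a prime of height $\le1$ cannot contain them all. One of them is therefore a unit in $B_\fp$. By Cramer's rule, the relations $c_i=0$ in $B_\fp$ express $g-2$ of the elements $a_1,\dots,a_g$ in terms of the other two.
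\end{proof}

\begin{cons}\label{Cons}
Let $B$ and $\fb$ be as in Lemma \ref{LemCodimTwo}. Choose an extension
\begin{equation}\label{EqSerre}
0\longrightarrow B\xrightarrow{\,1\mapsto e_0\,}E\xrightarrow{\ \lambda\ }\fb\longrightarrow0
\end{equation}
whose class generates $\Ext^1_B(\fb,B)$. Choose non-zero generators $b_1,\dots,b_u$ of $\fb$, and elements $e_j\in E$ with $\lambda(e_j)=b_j$. Then $e_0,\dots,e_u$ generate $E$.

For $e,e'\in E$, the element $\lambda(e')e-\lambda(e)e'$ lies in $\ker\lambda=Be_0$. So the rule
\begin{equation}\label{EqForm}
\lambda(e')e-\lambda(e)e'=\pair{e}{e'}\,e_0
\end{equation}
defines an alternating bilinear form $E\times E\to B$, and $\pair{e_0}{-}=\lambda$.

Let $\bZ=Z_0,\dots,Z_u$ be indeterminates of degree one. For a $B$-module $N$ write $N[\bZ]:=N\otimes_BB[\bZ]$. Extend the form to $E[\bZ]$, and put
$$\sigma:=\sum_{i=0}^uZ_ie_i,\qquad\ell_j:=\pair{\sigma}{e_j}=\sum_{i=0}^u\pair{e_i}{e_j}Z_i,\qquad J:=(\ell_0,\dots,\ell_u),\qquad Q:=B[\bZ]/J.$$
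The ring $Q$ is graded, with $Q_{[0]}=B$. Finally, put
$$\fM:=(\fm_B,Z_0,\dots,Z_u)Q,\qquad\fP:=(\fm_B,Z_1,\dots,Z_u)Q.$$
\end{cons}

\begin{lem}\label{LemLocal}
In Construction \ref{Cons} the following hold.
\begin{enumerate}[(i)]
\item If $\delta:=\pair{e_i}{e_j}\ne0$, then $\ell_i,\ell_j$ can replace $Z_j,Z_i$ as variables of $B_\delta[\bZ]$.
\item For $1\le j\le u$, the ring $Q_{b_j}$ is a polynomial ring over $B_{b_j}$. Moreover, $\height J=2$.
\item If $\fp\supseteq\fb$ is a prime with $\height(\fp/\fb)\le1$, then $\pair{e_i}{e_j}\notin\fp$ for some $i,j$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The linear forms $\ell_j-\delta Z_i$ and $\ell_i+\delta Z_j$ involve neither $Z_i$ nor $Z_j$.

(ii) Taking $e'=e_j$ in \eqref{EqForm} shows that $e_0$ and $e_j$ generate $E_{b_j}$. So $J_{b_j}=(\ell_0,\ell_j)$. Since $\pair{e_0}{e_j}=b_j$, part (i) shows that $J_{b_j}$ is generated by two variables. This gives the first claim and $\height J\le2$. A prime containing $J$ either omits some $b_j$ or contains $\fb[\bZ]$, and in both cases it has height at least two.

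(iii) By Lemma \ref{LemCodimTwo}(iii) we have $\fb_\fp=(b_i,b_j)$ for some $i,j$. These two elements form a regular sequence, because $B_\fp$ is Cohen--Macaulay and $\height\fb_\fp\ge2$. With $\delta:=\pair{e_i}{e_j}$, rule \eqref{EqForm} gives a commutative diagram with exact rows
$$\begin{CD}
0@>>>B_\fp@>{(b_j,\,-b_i)}>>B_\fp^2@>{(b_i,\,b_j)}>>\fb_\fp@>>>0\\
@.@VV{\delta}V@VV{(e_i,\,e_j)}V@|\\
0@>>>B_\fp@>{e_0}>>E_\fp@>{\lambda}>>\fb_\fp@>>>0.
\end{CD}$$
So the class of the lower row is $\delta$ times the class of the upper row. The class of the lower row generates the non-zero module $\Ext^1_B(\fb,B)_\fp$. By Nakayama's lemma, $\delta\notin\fp$.
\end{proof}

\begin{prop}\label{PropStructure}
Put $d:=\dim B+u-1$. The ring $Q$ has the following properties.
\begin{enumerate}[(i)]
\item There is an exact sequence of graded $B[\bZ]$-modules
\begin{equation}\label{EqResolution}
0\longrightarrow B[\bZ](-2)\xrightarrow{\ \sigma\ }E[\bZ](-1)\xrightarrow{\,\pair{\sigma}{-}\,}B[\bZ]\longrightarrow Q\longrightarrow0.
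\end{equation}
\item $Q$ is a factorial domain, and $\dim Q_\fM=d$.
\item $H^i_\fM(Q)_{\ge1-u}$ is non-zero precisely when $i=d$. Consequently $Q_\fM$ has the CE Property.
\item $\fP$ is a prime of height $d-1$. The sequence $Z_1,\dots,Z_u$ is regular on $Q_\fP$, and
$$Q_\fP/(Z_1,\dots,Z_u)\cong(B/\fb)(Z_0).$$
\end{enumerate}
\end{prop}

\begin{proof}
(i) The image of $\pair{\sigma}{-}$ is $J$, and $\pair{\sigma}{\sigma}=0$. By \eqref{EqSerre}, the module $E[\bZ]$ is torsion-free of rank two. As $J\ne0$, we have $\sigma\ne0$, so the first map is injective.

Let $L$ be the fraction field of $B[\bZ]$. The non-zero functional $\pair{\sigma}{-}$ on the plane $E\otimes_BL$ has kernel $L\sigma$. So if $e\in E[\bZ]$ and $\pair{\sigma}{e}=0$, then $e=f\sigma$ with $f\in L$. For every $j$ we have $f\ell_j=\pair{e}{e_j}\in B[\bZ]$. The ring $B[\bZ]$ is factorial, and the $\ell_j$ have no common factor because $\height J=2$. Hence $f\in B[\bZ]$.

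(ii) We apply Lemma \ref{LemUFD} to $B\to Q$ and the ideal $\fb$. Its second condition is Lemma \ref{LemLocal}(ii). For the first, let $\fQ$ be a prime of $B[\bZ]$ containing $J$ and $\fb$, and put $\fp:=\fQ\cap B$. We claim that
$$\height\big(\fQ/\fb[\bZ]\big)\ge2.$$
This is clear if $\height(\fp/\fb)\ge2$. Otherwise, parts (iii) and (i) of Lemma \ref{LemLocal} show that $\fQ\,\kappa(\fp)[\bZ]$ contains two members of a system of variables. Then $\height(\fQ/\fp[\bZ])\ge2$, and the claim holds again.

Now $(B/\fb)[\bZ]$ satisfies $(S_2)$, the ring $B[\bZ]$ is Cohen--Macaulay, and $\height\fb[\bZ]=2$. So the claim gives
$$\depth\,(B/\fb)[\bZ]_\fQ\ge2\qquad\text{and}\qquad\depth B[\bZ]_\fQ\ge4.$$
We apply the depth lemma \cite[Proposition 1.2.9]{BH} to four exact sequences in turn:
\begin{align*}
0\to\fb[\bZ]\to B[\bZ]\to(B/\fb)[\bZ]\to0&\quad\text{gives}\quad\depth\fb[\bZ]_\fQ\ge3,\\
0\to B[\bZ]\to E[\bZ]\to\fb[\bZ]\to0&\quad\text{gives}\quad\depth E[\bZ]_\fQ\ge3,\\
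0\to B[\bZ]\to E[\bZ]\to J\to0&\quad\text{gives}\quad\depth J_\fQ\ge3,\\
0\to J\to B[\bZ]\to Q\to0&\quad\text{gives}\quad\depth Q_\fQ\ge2.
\end{align*}
Thus $Q$ is a factorial domain. In particular $J$ is a prime of height two in the Cohen--Macaulay ring $B[\bZ]$, so $\dim Q_\fM=(\dim B+u+1)-2=d$.

(iii) Put $\fN:=(\fm_B,\bZ)B[\bZ]$. The only non-zero local cohomology module of $B[\bZ]$ with support in $(\bZ)$ is $U:=H^{u+1}_{(\bZ)}(B[\bZ])$. It is $B$-free on the monomials in $\bZ$ whose exponents are all negative. Hence, for every $B$-module $N$,
$$H^i_\fN(N[\bZ])\cong H^{i-u-1}_{\fm_B}(N)\otimes_BU.$$
This module vanishes in degrees greater than $-u-1$, and in degree $-u-1$ it is $H^{i-u-1}_{\fm_B}(N)$. Therefore $B[\bZ]$ and $E[\bZ](-1)$ have no local cohomology in degrees $\ge1-u$. From \eqref{EqResolution} we obtain
$$H^i_\fM(Q)_{\ge1-u}\cong H^{i+1}_\fN(J)_{\ge1-u}\cong H^{i+2}_\fN\big(B[\bZ](-2)\big)_{\ge1-u}\cong H^{i+1-u}_{\fm_B}(B).$$
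Since $B$ is Cohen--Macaulay, the last module is non-zero precisely when $i+1-u=\dim B$, that is, when $i=d$. By part (ii) and Lemma \ref{LemDegree}, the ring $Q_\fM$ has the CE Property.

(iv) The sequence $\mathbf z:=Z_1,\dots,Z_u$ is regular on $B[\bZ]$ and on $E[\bZ]$. So the Koszul homology $H_\bullet(\mathbf z;Q)$ is computed by reducing the resolution \eqref{EqResolution} of $Q$ modulo $\mathbf z$. After $Z_0$ is inverted, the reduced complex is
$$0\longrightarrow B[Z_0^{\pm1}]\xrightarrow{\,Z_0e_0\,}E[Z_0^{\pm1}]\xrightarrow{\,Z_0\lambda\,}B[Z_0^{\pm1}]\longrightarrow0.$$
By \eqref{EqSerre}, this is a resolution of $(B/\fb)[Z_0^{\pm1}]$. Hence
$$H_1(\mathbf z;Q_{Z_0})=0\qquad\text{and}\qquad Q_{Z_0}/(\mathbf z)\cong(B/\fb)[Z_0^{\pm1}].$$
Also $Q/(\mathbf z)=B[Z_0]/(Z_0\fb)$, so $Q/\fP=(B/\fm_B)[Z_0]$. Thus $\fP$ is a prime that omits $Z_0$, and we may localize further at $\fP$. This gives the stated isomorphism, and $\mathbf z$ is regular on $Q_\fP$ because its first Koszul homology vanishes \cite[Theorem 16.5]{Ma}. Finally, $\height\fP=u+\dim B/\fb=d-1$.
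\end{proof}

\section{The strong variant of the Canonical Element Theorem}\label{SecVariant}

Tavanfar defines his variant by a list of equivalent conditions \cite[Proposition-Definition 4.6]{Ta22}. We need only condition (iii) of that list.

\begin{defi}\label{DefStrong}
A local ring $S$ of dimension $d$ has the \emph{Strong Canonical Element Property} if the following holds. Let $x_1,\dots,x_d$ be a system of parameters, $\fq$ an ideal of height $d-1$ containing $x_2,\dots,x_d$, and $w\ge1$ an integer. Let $\phi_\bullet$ be a chain map from $K_\bullet(x_1^w,x_2,\dots,x_d;S)$ to a free resolution of $S/(\fq,x_1^w)$. If the map induced by $\phi_\bullet$ on $H_0$ sends $1$ to $x_1^{w-1}$, then $\phi_d\ne0$.
\end{defi}

\begin{prop}\label{PropStrong}
Let $S$ be a local domain of dimension $d$ with the Strong Canonical Element Property, and let $\fp$ be a prime of height $d-1$. Then $S_\fp$ has the CE Property.
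\end{prop}

\begin{proof}
By prime avoidance, choose $\mathbf x':=x_2,\dots,x_d$ in $\fp$ generating an ideal of height $d-1$, and extend it to a system of parameters $x_1,\mathbf x'$ of $S$. Then $x_1\notin\fp$, and $\mathbf x'$ is a system of parameters of $S_\fp$. Let $P_\bullet$ be a resolution of $S/\fp$ by finite free $S$-modules.

Suppose that the CE Property fails for $S_\fp$. Then for some system of parameters $\mathbf y$ of $S_\fp$ there is a chain map $K_\bullet(\mathbf y;S_\fp)\to(P_\bullet)_\fp$ that sends $1$ to $1$ on $H_0$ and vanishes in degree $d-1$. Replacing $x_2,\dots,x_d$ by powers, we may assume that $\mathbf x'\subseteq(\mathbf y)$. The exterior powers of a matrix expressing $\mathbf x'$ in terms of $\mathbf y$ form a chain map $K_\bullet(\mathbf x';S_\fp)\to K_\bullet(\mathbf y;S_\fp)$ that is the identity in degree zero.

Compose these two maps and multiply by a common denominator $c\notin\fp$ of the matrix entries. Since $S\subseteq S_\fp$ and $S/\fp\subseteq\kappa(\fp)$, we obtain a chain map
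$$\psi_\bullet:K_\bullet(\mathbf x';S)\to P_\bullet$$
that sends $1$ to $c$ on $H_0$ and has $\psi_{d-1}=0$. As $S/\fp$ is a one-dimensional local domain, $x_1^{w-1}\equiv cc'\pmod\fp$ for some $w\ge1$ and $c'\in S$. Consider
$$\mathrm{id}\otimes c'\psi_\bullet:\ K_\bullet(x_1^w;S)\otimes_SK_\bullet(\mathbf x';S)\longrightarrow K_\bullet(x_1^w;S)\otimes_SP_\bullet.$$
The source is $K_\bullet(x_1^w,\mathbf x';S)$. The target is a free resolution of $S/(\fp,x_1^w)$, because $x_1$ is regular on $S/\fp$. The map sends $1$ to $x_1^{w-1}$ on $H_0$, and in degree $d$ it is $\mathrm{id}\otimes c'\psi_{d-1}=0$. This contradicts Definition \ref{DefStrong}.
\end{proof}

\section{The main results}\label{SecMain}

We first collect what the construction gives without any hypothesis, and then deduce Tavanfar's theorem. As in \cite{Ta22}, the point is that the proofs are characteristic free.

\begin{thm}\label{ThmModel}
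For every local ring $R$ there are an excellent factorial local domain $T$, which is a quotient of a regular local ring, and a prime $\fp$ of $T$ of height $\dim T-1$, such that:
\begin{enumerate}[(i)]
\item $T$ has the CE Property;
\item there is a parameter preserving homomorphism $R\to T_\fp/(\mathbf z)$ for some regular sequence $\mathbf z$ of $T_\fp$. In particular, $R$ has the CE Property if $T_\fp$ has it.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Step 1: Passing to a quasi-Gorenstein ring of codimension two.}
Choose a minimal prime $\fp_0$ of $\widehat R$ with $\dim\widehat R/\fp_0=\dim R$, and let $R'$ be the normalization of $\widehat R/\fp_0$. It is a complete normal local domain, finite over $\widehat R/\fp_0$. Put $G:=R'\ltimes\omega_{R'}$, and write $G(\bX)=B/\fb$ as in Lemma \ref{LemCodimTwo}. Every map in the chain
\begin{equation}\label{EqChain}
R\to\widehat R/\fp_0\to R'\to G\to B/\fb\to(B/\fb)(Z_0)
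\end{equation}
is parameter preserving.

\textbf{Step 2: The ring $T$.}
Take $Q$, $\fM$ and $\fP$ from Construction \ref{Cons}, and put $T:=Q_\fM$. This ring is essentially of finite type over a complete regular local ring, so it is excellent and a quotient of a regular local ring. By Proposition \ref{PropStructure}(ii) and (iii), it is a factorial domain with the CE Property.

\textbf{Step 3: Returning to $R$.}
Put $\fp:=\fP T$ and $\mathbf z:=Z_1,\dots,Z_u$. By Proposition \ref{PropStructure}(iv), the prime $\fp$ has height $\dim T-1$, the sequence $\mathbf z$ is regular on $T_\fp=Q_\fP$, and $T_\fp/(\mathbf z)$ is the last ring in \eqref{EqChain}. If $T_\fp$ has the CE Property, then $T_\fp/(\mathbf z)$ has it by Lemma \ref{LemTransfer}(ii), and so $R$ has it by Lemma \ref{LemTransfer}(i).
\end{proof}

\begin{thm}[{Tavanfar \cite[Theorem 5.1]{Ta22}}]\label{ThmMain}
Let $\mathcal U$ be the class of excellent factorial local domains that are quotients of regular local rings. Each of the following assertions implies, by a characteristic free argument, that every local ring has the CE Property.
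\begin{enumerate}[(i)]
\item If $T\in\mathcal U$ has the CE Property, then $T$ has the Strong Canonical Element Property.
\item If $T\in\mathcal U$ has the CE Property, then $T_\fp$ has it for every prime $\fp$ of $T$.
\end{enumerate}
Hence a characteristic free proof of either assertion yields a characteristic free proof of the CET.
\end{thm}

\begin{proof}
Given a local ring $R$, take $T$ and $\fp$ from Theorem \ref{ThmModel}. Then $T\in\mathcal U$ and $T$ has the CE Property. Under (ii), the ring $T_\fp$ has the CE Property. Under (i), the same holds by Proposition \ref{PropStrong}. In both cases $R$ has the CE Property by Theorem \ref{ThmModel}(ii).
\end{proof}

\begin{rem}
We close with two comments on the scope of the argument.
\begin{enumerate}[(i)]
\item Since there is no induction, the hypothesis of Theorem \ref{ThmMain} is used only once for a given $R$, at the ring $Q_\fM$ and the prime $\fP Q_\fM$. It is therefore enough to know it for graded factorial domains that satisfy the degree condition of Lemma \ref{LemDegree}, and for homogeneous primes whose quotient is a polynomial ring in one variable over a field.
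\item Like \cite{Ta22}, this paper does not give a characteristic free proof of either assertion in Theorem \ref{ThmMain}. Lemma \ref{LemDegree} does not apply at $\fP$: once $Z_0$ is inverted, the truncation $C_{\ge a}$ is no longer a complex of submodules.
\end{enumerate}
\end{rem}

\end{document}
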